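# When is the best predictor of a multivariate linear field linear?

Claude

*Autonomous unpublished manuscript*

We ask when the conditional expectation of a linear process given its past coincides with its best linear predictor. The process may be vector-valued and indexed by a lattice of any dimension. Only square-summable coefficients and finite variances are assumed. For a causal system driven by independent shocks, which may outnumber the observed series, linearity forces each non-Gaussian shock to enter the innovations at finitely many explicit lags. If these shocks have distinct impact directions, the best predictor is linear if and only if the innovation is independent of the past. The proof rests on the solution of the Kadison–Singer problem. For two-sided filters of full rank with independent shocks we describe all cases of linearity, and we obtain a finite-memory theorem for dependent shocks. Examples exhibit non-invertible non-Gaussian systems whose best predictor is exactly linear.

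## 1. Introduction

The best predictor of a linear process is linear in two familiar situations: when the shocks are Gaussian, and when the filter is minimum phase, so that the past of the process generates the past of the shocks. The converse question is whether there are any others. Kanter [11] and Shepp *et al.* [17] studied nonlinear prediction for scalar moving averages. Rosenblatt ([15] and [16], Chapter 5) proved nonlinearity for classes of scalar non-minimum-phase schemes, under conditions on higher cumulants and on the roots of the filter.

The multivariate version of Rosenblatt's problem arises in econometrics. A vector autoregression recovers the structural shocks only if the moving average representation is *fundamental*, and this cannot be decided from covariances (Lippi and Reichlin [12]). Chen *et al.* [6] proposed to decide it by testing whether the innovations are martingale differences. Their justification concerns square systems with rational filters and uses higher moments. It does not cover systems with more shocks than series. Uniqueness theorems for non-Gaussian linear processes (Cheng [7]; Chan *et al.* [5]; Gouriéroux *et al.* [8]) do not answer the question either, since they compare two representations which both have *independent* inputs.

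The same question arises on the plane. A bilateral autoregression has a unilateral representation with uncorrelated errors (Whittle [18]; Helson and Lowdenslager [9]), and one would like to know whether that representation gives the conditional mean. As far as we know, the multivariate and spatial problems have remained open for general filters.

In this paper we treat both, with no moments beyond the second and no rationality of the filter. Theorem 1 allows any numbers of shocks and series. It yields a necessary and sufficient condition whenever the non-Gaussian shocks have distinct impact directions. Theorems 2 and 3 allow two-sided filters and assume that the innovations have full rank. Theorem 2 permits arbitrary dependence between the shocks at one site, and Theorem 3 lists all cases of linearity when they are independent. The list contains a mechanism which is impossible with a single shock: the observer first learns a sum of shocks, and learns its breakdown later.

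Two of our tools have classical origins. The removal of terms from a functional equation by differencing comes from the proof of the Darmois–Skitovich theorem (Kagan *et al.* [10], Chapters 1 and 3). Our equation has infinitely many terms, and we use the theorem of Marcus *et al.* [14] to remove them in finitely many steps. The block structure in Theorem 3 parallels that of contractive projections in $L_p$ (Andô [2]).

Section 2 fixes the notation and Section 3 states the results. Examples follow in Section 4, and the cases left open are described in Section 5. The Appendix contains the proofs.

## 2. Setting

### 2.1. Linear fields and their innovations

Order $\mathbb Z^d$ lexicographically. This is the time order for $d=1$ and the half-plane order for $d=2$. Let $\varepsilon(s)=(\varepsilon_1(s),\dots,\varepsilon_r(s))^\top$, $s\in\mathbb Z^d$, be independent and identically distributed, with mean $0$ and covariance matrix $I_r$. We call the components *shocks*. Consider the $p$-variate field

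$$X(s)=\sum_{j\in\mathbb Z^d}\Psi_j\,\varepsilon(s-j),\qquad \sum_j\|\Psi_j\|^2<\infty. \tag{2.1}$$

The *innovation* $u(s)$ is the residual of $X(s)$ after orthogonal projection on the closed linear span of the components of $X(t)$, $t<s$. It has an expansion

$$u(s)=\sum_j\Theta_j\,\varepsilon(s-j), \tag{2.2}$$

whose coefficients depend only on $\{\Psi_j\}$. We write $\Psi_j^a$ and $\Theta_j^a$ for the $a$th columns. The best predictor is called *linear* if

$$\mathrm E\{u(0)\mid X(t),\ t<0\}=0. \tag{2.3}$$

By stationarity, the same then holds at every site.

### 2.2. Coefficient sequences

Let $\mathcal H=\ell^2(\mathbb Z^d;\mathbb R^r)$. For $\alpha=(s,a)$, write $w_\alpha$ for the $a$th entry of $w(s)$, $e_\alpha$ for the corresponding unit vector, and $\varepsilon_\alpha=\varepsilon_a(s)$. The map

$$w\mapsto\varepsilon[w]=\sum_\alpha w_\alpha\varepsilon_\alpha$$

is an isometry from $\mathcal H$ into $L^2$. For a closed subspace $\mathcal L$, let $\mathcal F(\mathcal L)$ be the completed $\sigma$-algebra generated by $\varepsilon[w]$, $w\in\mathcal L$.

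Let $\mathcal M_s$ be the closed span of the coefficient sequences of the components of $X(t)$, $t<s$. Let $\mathcal U_s$ be the span of those of $u(s)$. Put $\mathcal M=\mathcal M_0$ and $\mathcal U=\mathcal U_0$. Then (2.3) says that $\mathrm E\{\varepsilon[\theta]\mid\mathcal F(\mathcal M)\}=0$ for all $\theta\in\mathcal U$.

## 3. Main results

### 3.1. Regularity conditions

Let $A$ be the set of indices $a$ for which $\varepsilon_a(0)$ is not Gaussian. Let $\psi_a$ be the logarithm of the characteristic function of $\varepsilon_a(0)$, defined near $0$. Each theorem uses at most two of the following conditions.

(C1) The components of $\varepsilon(0)$ are independent.

(C2) For each $a\in A$, $\Psi_j^a=0$ for $j<0$, and $\Psi_0^a\ne0$.

(C3) The covariance matrix of $u(0)$ has rank $r$.

Under (C1) each shock may be re-dated separately, so (C2) asks only that each non-Gaussian shock has a first impact. It places no restriction on $p$ and $r$. Condition (C3) requires $p\ge r$ but not causality. For $r=1$ it says that the field is not linearly deterministic.

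### 3.2. Any number of shocks

Assume (C2), and let $a,b\in A$. We call $k>0$ the *separation lag* of $a$ and $b$ if, for some constant $c$,

$$\Psi_j^b=c\,\Psi_j^a\quad\text{for all } j<k,\qquad \Psi_k^b\ne c\,\Psi_k^a .$$

The equation at $j=0$ determines $c$, so a pair has at most one separation lag. It has none if the impact vectors $\Psi_0^a$ and $\Psi_0^b$ are not proportional.

**Theorem 1.** *Let* (C1) *and* (C2) *hold, and suppose that the best predictor is linear. Then for every $a\in A$, we have $\Theta_j^a=0$ unless $j=0$ or $j$ is the separation lag of $a$ and some $b\in A$. In particular, at most $|A|$ of the vectors $\Theta_j^a$, $j\in\mathbb Z^d$, are non-zero.*

**Corollary 1.** *Let* (C1) *and* (C2) *hold, and let no two of the vectors $\Psi_0^a$, $a\in A$, be proportional. The following are equivalent.*

(i) *The best predictor is linear.*

(ii) *$\Theta_j^a=0$ for all $a\in A$ and $j\neq0$.*

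(iii) *$u(0)$ is independent of $\{X(t):t<0\}$.*

***Remark 1.*** Suppose that $X$ has a Wold representation $X(s)=\sum_{j\ge0}W_ju(s-j)$. Then (ii) gives $\Psi_j^a=W_j\Psi_0^a$ for $a\in A$. Thus, in the setting of Corollary 1, linearity implies that the Wold filter propagates every non-Gaussian shock correctly. This is so even if $r>p$, when the shocks cannot all be recovered linearly.

### 3.3. Two-sided filters

We first allow an arbitrary joint distribution for $\varepsilon(0)$. Degenerate normal distributions count as Gaussian.

**Theorem 2.** *Let* (C3) *hold, and suppose that the best predictor is linear. Then $\Theta_j\varepsilon(0)$ is a Gaussian vector for all but finitely many $j$.*

**Corollary 2.** *Suppose that $b^\top\varepsilon(0)$ is non-Gaussian for every $b\ne0$.*

(i) *If $\Psi_j=0$ for $j<0$ and $\Psi_0$ has rank $r$, the best predictor is linear if and only if $u(s)=\Psi_0\varepsilon(s)$, that is,* (2.1) *is fundamental.*

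(ii) *If $r=1$ and $u(0)\neq0$, the best predictor is linear if and only if $u(s)=c\,\varepsilon(s-j)$ for some $c\in\mathbb R^p$ and $j\in\mathbb Z^d$.*

For independent shocks we can describe all cases. Call a unit vector $c\in\mathcal H$ an *aggregate* if its support is a finite subset of $\mathbb Z^d\times A$ and

$$\mathrm E\{\varepsilon_\alpha\mid\varepsilon[c]\}=c_\alpha\,\varepsilon[c]\qquad\text{for all }\alpha\in\operatorname{supp}c. \tag{3.1}$$

A single non-Gaussian shock variable gives an aggregate. So does a normalized sum of independent non-Gaussian shock variables with a common distribution.

**Theorem 3.** *Let* (C1) *and* (C3) *hold. The best predictor is linear if and only if $\mathcal M$ is the closed span of a family of aggregates with disjoint supports and a family of sequences supported on the Gaussian shocks.*

*In that case each of these aggregates $c$ involves each shock at no more than one site, and near $x=0$,*

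$$c_\alpha^{-2}\,\psi_a(c_\alpha x)\ \text{ is the same function for all }\alpha=(s,a)\in\operatorname{supp}c. \tag{3.2}$$

***Remark 2.*** Relation (3.2) is the classical condition for a summand to have linear regression on a sum; see Kagan *et al.* [10] and Akyol *et al.* [1]. If no two non-Gaussian shocks are related in this way, all the aggregates have one-point supports. Each non-Gaussian shock variable then either lies in the linear past of $X$ or is independent of that past.

The same argument applies when we condition on all other sites, as in the conditional autoregressions of Besag [3].

**Corollary 3.** *Let $p=r=1$ and let $\varepsilon(0)$ be non-Gaussian. Suppose that $X(0)$ is not in the closed linear span of $\{X(t):t\ne0\}$. Then $\mathrm E\{X(0)\mid X(t),\,t\neq0\}$ belongs to that span if and only if $X(s)=c\,\varepsilon(s-j)$ for some $c$ and $j$.*

## 4. Examples

***Example 1*** *Delayed breakdown of a total.* Let $d=1$ and $p=r\ge2$, and let the shocks be independent with a common non-Gaussian distribution. Put $X_1(t)=\sum_a\varepsilon_a(t)$ and

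$$X_{m+1}(t)=(r-m)\,\varepsilon_m(t-m)-\sum_{a>m}\varepsilon_a(t-m),\qquad 1\le m<r .$$

Of the shocks at date $t-m$, the observations before $t$ reveal $\varepsilon_1,\dots,\varepsilon_{m-1}$ and the sum $\varepsilon_m+\dots+\varepsilon_r$. By exchangeability, $X(t)$ has conditional mean zero given its past. The best predictor is therefore linear, and $\Theta_j=\Psi_j$.

Shock $r$ enters the innovations at $r$ different lags, so the bound in Theorem 1 is attained. No re-dating of the shocks makes the representation fundamental. Hence the alternative 'Gaussian or fundamental' is false for vector processes without a condition such as the rank condition in Corollary 2(i).

***Example 2*** *Sums of autoregressions.* Let $d=p=1$ and $r\ge2$, and assume (C1). With $B$ the backshift operator, let

$$X(t)=\sum_{a=1}^r\sigma_a(1-\phi_aB)^{-1}\varepsilon_a(t),\qquad\sigma_a>0 .$$

Suppose first that $0<\phi_1<\dots<\phi_r<1$. Put $q_a(z)=\prod_{b\ne a}(1-\phi_bz)$ and factorize

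$$\sum_a\sigma_a^2q_a(z)q_a(1/z)=\sigma^2m(z)m(1/z),$$

where the polynomial $m$ has $m(0)=1$ and no zeros in the closed unit disc. On the left, the coefficient of $z^{r-1}$ is non-zero, and so is the value at each $z=1/\phi_b$. Thus $m$ has degree $r-1$ and shares no zero with $q_a$. It follows that

$$\sum_j\Theta_j^az^j=\sigma_aq_a(z)/m(z)$$

is not a polynomial. By Theorem 1, the best predictor is nonlinear as soon as one shock is non-Gaussian.

Now let $r=2$, $\sigma_1=\sigma_2=1$ and $\phi_1=-\phi_2=\phi\in(0,1)$, and let the two shocks have the same distribution. Then

$$X(t)-\phi^2X(t-2)=\varepsilon_1(t)+\varepsilon_2(t)+\phi\{\varepsilon_1(t-1)-\varepsilon_2(t-1)\}.$$

The past of $X$ involves the shocks at date $t-1$ only through their sum. So the best predictor is $\phi^2X(t-2)$, whatever the common distribution may be. Here the separation lag is $1$.

***Example 3*** *Whittle's simultaneous scheme.* On $\mathbb Z^2$, let

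$$X(s)=\beta\sum_{\|j\|=1}X(s-j)+\varepsilon(s),\qquad 0<|\beta|<1/4,$$

with non-Gaussian $\varepsilon(0)$. The spectral density is bounded away from zero, so $X(0)$ is not in the closed span of the other values. Expanding in powers of $\beta$ shows that $\Psi_j\ne0$ for every $j$. Hence no shock is orthogonal to the half-plane past. By Corollaries 2(ii) and 3, the conditional mean given the half-plane and the conditional mean given all other sites are both nonlinear.

## 5. Discussion

Corollaries 1 and 2 identify what a martingale difference test on the innovations is testing. For a causal square system with a non-singular impact matrix and no Gaussian direction, it is fundamentalness. With more shocks than series and distinct impact directions, it is the absence of lagged non-Gaussian shocks from the innovations. Example 1 shows that such a test has no power against certain delays in the arrival of information.

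Our results leave three cases incomplete, all with (C3) failing. Theorem 1 does not cover dependent shocks. It does not cover non-Gaussian shocks without a first impact, because the lower bound (A.3) below may then fail. When separation lags are present, it gives a necessary condition only, and sufficiency depends on the distributions of the shocks.

## Appendix

We use two classical facts; see Lukacs [13], Chapters 7 and 8.

- **Marcinkiewicz's theorem**, in local form: if the logarithm of a characteristic function agrees with a polynomial near $0$, the distribution is Gaussian.
- **Cramér's theorem**: if a finite sum of independent variables is Gaussian, so is each summand.

### A.1. A functional equation

Choose $\delta>0$ such that the characteristic function of $\varepsilon(0)$ is within $1/2$ of $1$ on $\{|x|\le\delta\}$. Its logarithm $\psi$ is twice continuously differentiable there, with bounded Hessian, $\nabla\psi(0)=0$ and $\nabla^2\psi(0)=-I_r$. Put

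$$K(x)=\nabla^2\psi(x)+I_r .$$

This is a continuous function with values in the complex symmetric matrices, and $K(0)=0$.

**Lemma 1.** *Let $\mathcal L$ be a closed subspace of $\mathcal H$, and let $\theta\in\mathcal H$ satisfy $\mathrm E\{\varepsilon[\theta]\mid\mathcal F(\mathcal L)\}=0$. Then for all $v,w\in\mathcal L$ with $\|w\|<\delta$,*

$$\sum_s\theta(s)^\top\nabla\psi(w(s))=0, \tag{A.1}$$

$$\sum_s\theta(s)^\top K(w(s))\,v(s)=0. \tag{A.2}$$

*Both series converge absolutely.*

**Proof.** For small real $x$,

$$\mathrm E\exp(\mathrm i\varepsilon[w+x\theta])=\exp\sum_s\psi\{w(s)+x\theta(s)\}.$$

Since $|\nabla\psi(y)|\le C|y|$, the Cauchy–Schwarz inequality justifies termwise differentiation. The derivative of the left-hand side at $x=0$ is $\mathrm i\,\mathrm E\{\varepsilon[\theta]\exp(\mathrm i\varepsilon[w])\}$, which is zero. This gives (A.1).

Replace $w$ by $w+xv$ in (A.1) and differentiate again, using the boundedness of $\nabla^2\psi$. Adding $\langle\theta,v\rangle=\mathrm E\{\varepsilon[\theta]\varepsilon[v]\}=0$ gives (A.2). □

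### A.2. Proofs of Theorem 1 and Corollary 1

A family $(f_\beta)$ in a Hilbert space is *Bessel* if $\sum_\beta\langle w,f_\beta\rangle^2\le C\|w\|^2$ for all $w$. It is a *Riesz sequence* if $\|\sum c_\beta f_\beta\|^2$ lies between two fixed positive multiples of $\sum c_\beta^2$. We use the following theorem, formerly the Feichtinger conjecture.

> *A countable Bessel family with $\inf_\beta\|f_\beta\|>0$ can be partitioned into finitely many Riesz sequences.*

Casazza *et al.* [4] deduced it from the paving conjecture, which was proved by Marcus *et al.* [14].

**Lemma 2.** *Let $(f_\beta)$ be a countable Bessel family with $\inf\|f_\beta\|>0$, and let $f\ne0$ be parallel to none of its members. Then there are vectors $v_1,\dots,v_N$, with $N\ge2$, such that $\langle v_i,f\rangle=1$ for all $i$ and every $f_\beta$ is orthogonal to at least one $v_i$.*

**Proof.** Partition the family into finitely many Riesz sequences. Suppose that $f$ lies in the closed span of one of them. Then $f$ has a unique expansion in that sequence, and some coefficient, say that of $f_\gamma$, is non-zero. Split the sequence into $\{f_\gamma\}$ and the rest. By hypothesis $f$ is not in the span of $f_\gamma$, and by uniqueness it is not in the closed span of the rest.

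We thus obtain a finite partition in which no part has $f$ in its closed span. For each part, let $v_i$ be the component of $f$ orthogonal to that span, scaled so that $\langle v_i,f\rangle=1$. If there are fewer than two parts, add copies of $f/\|f\|^2$. □

We now prove Theorem 1. Let $f_\beta$ be the orthogonal projection of $e_\beta$ on $\mathcal M$. For $w\in\mathcal M$ we have $w_\beta=\langle w,f_\beta\rangle$, so the family $(f_\beta)$ is Bessel in $\mathcal M$.

Let $\beta=(s,b)$ with $b\in A$. If $s\ge0$, then $f_\beta=0$ by (C2). Consequently $\Theta_j^b=0$ for $j<0$, and $\Theta_0^b=\Psi_0^b$. If $s<0$, the coefficient sequence of each component $X_\ell(s)$ lies in $\mathcal M$. Choosing $\ell$ with $(\Psi_0^b)_\ell\neq0$ gives

$$\|f_\beta\|\ge|(\Psi_0^b)_\ell|\big/\{\operatorname{var}X_\ell(0)\}^{1/2}>0, \tag{A.3}$$

and this bound does not depend on $s$.

Fix $a\in A$ and a lag $k>0$ which is not the separation lag of $a$ and any $b\in A$. Put $\alpha=(-k,a)$. Let $D$ be the set of $\beta=(s,b)$, with $s<0$ and $b\in A$, such that $f_\beta=c_\beta f_\alpha$ for some $c_\beta$. By (A.3), $c_\beta\ne0$. Testing against the generators of $\mathcal M$ gives

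$$\Psi^b_{t-s}=c_\beta\Psi^a_{t+k}\qquad\text{for all }t<0 .$$

The left-hand side is first non-zero at $t=s$, and the right-hand side at $t=-k$. Hence $s=-k$, the set $D$ is finite, and $\Psi_j^b=c_\beta\Psi_j^a$ for $j<k$. Since $k$ is not a separation lag, this equality also holds at $j=k$.

Let $\theta$ be the coefficient sequence of a component of $u(0)$. It is the coefficient sequence of the same component of $X(0)$ minus an element of $\mathcal M$. For both of these sequences, the entry at $\beta\in D$ is $c_\beta$ times the entry at $\alpha$. Therefore

$$\theta_\beta=c_\beta\theta_\alpha,\qquad\beta\in D. \tag{A.4}$$

Put

$$g(x)=\sum_{\beta=(s,b)\in D}\psi_b(c_\beta x).$$

Let $D'$ be the set of $(s,b)\notin D$ with $s<0$ and $b\in A$. By (C1) and (A.4), equation (A.1) reads

$$\theta_\alpha\, g'(\langle w,f_\alpha\rangle)+\sum_{\beta=(s,b)\in D'}\theta_\beta\,\psi_b'(\langle w,f_\beta\rangle)+L(w)=0 \tag{A.5}$$

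for $w\in\mathcal M$ with $\|w\|<\delta$. Here $L$ is a linear functional which collects the Gaussian shocks.

By (A.3), Lemma 2 applies in $\mathcal M$ to $(f_\beta)_{\beta\in D'}$ and $f=f_\alpha$. Write $\Delta_vF(w)=F(w+v)-F(w)$. For small $x$ and $h$, apply $\Delta_{hv_1}\cdots\Delta_{hv_N}$ to (A.5) at $w=xf_\alpha/\|f_\alpha\|^2$. The series converges absolutely, so this may be done term by term.

Each term with $\beta\in D'$ is annihilated by one of these commuting operators. The functional $L$ is annihilated because $N\ge2$. There remains

$$\theta_\alpha\,\Delta_h^Ng'(x)=0\qquad\text{for all small }x\text{ and }h .$$

Suppose that $\theta_\alpha\ne0$. Dividing by $h^N$ and letting $h\to0$, we see that the $N$th distributional derivative of $g'$ vanishes near $0$. So $g$ is a polynomial there. But $g$ is the logarithm of the characteristic function of $\sum_{\beta\in D}c_\beta\varepsilon_\beta$. By the theorems of Marcinkiewicz and Cramér, $\varepsilon_\alpha$ is Gaussian, which contradicts $a\in A$. Hence $\theta_\alpha=0$ for every component of $u(0)$, that is, $\Theta_k^a=0$. □

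In Corollary 1 there are no separation lags, so (i) implies (ii). Clearly (iii) implies (i). Under (ii),

$$u(0)=\sum_{a\in A}\Psi_0^a\varepsilon_a(0)+G,$$

where $G$ is a linear function of the Gaussian shocks. Write $X(t)=X'(t)+X''(t)$ for the contributions of the non-Gaussian and the Gaussian shocks. For $t<0$, $X'(t)$ does not involve $\varepsilon(0)$. Hence

$$\operatorname{cov}\{G,X''(t)\}=\operatorname{cov}\{u(0),X(t)\}=0 .$$

By joint normality, $G$ is independent of $\{X''(t)\}_{t<0}$. By (C1), the four families $\{\varepsilon_a(0)\}_{a\in A}$, $\{X'(t)\}_{t<0}$, $G$ and $\{X''(t)\}_{t<0}$ are then mutually independent. This gives (iii). □

### A.3. Proofs of Theorem 2 and Corollary 2

**Lemma 3.** *We always have $\dim\mathcal U\le r$. Under* (C3),

$$\mathcal M_s=\bigoplus_{t<s}\mathcal U_t,\qquad \mathcal M_s^\perp=\bigoplus_{t\ge s}\mathcal U_t .$$

*If in addition the best predictor is linear, then $\mathrm E\{\varepsilon[\theta]\mid\mathcal F(\mathcal M_s)\}=0$ for all $s$ and all $\theta\perp\mathcal M_s$.*

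**Proof.** For $t<s$ we have $\mathcal U_t\subset\mathcal M_s$ and $\mathcal M_s\perp\mathcal U_s$. So the translates of an orthonormal basis $\theta^1,\dots,\theta^q$ of $\mathcal U$ are orthonormal. The $q\times r$ matrix $T(\lambda)$ with rows $\sum_s\theta^i(s)^\top e^{\mathrm is\cdot\lambda}$ therefore satisfies $TT^*=I_q$ almost everywhere. Hence $q\le r$.

Under (C3), $q=r$ and $T$ is unitary. A sequence orthogonal to all the translates then has zero Fourier transform. Thus $\mathcal H=\bigoplus_t\mathcal U_t$, and both decompositions follow.

For $\theta\in\mathcal U_t$ with $t\ge s$, the last assertion follows from (2.3) at site $t$ and the tower property. It extends to $\mathcal M_s^\perp$ by continuity in $L^2$. □

We turn to Theorem 2. Let $\mathcal M^+=\mathcal M\oplus\mathcal U$. This is $\mathcal M_s$ for the successor $s=(0,\dots,0,1)$ of the origin. Fix $w\in\mathcal M$ with $\|w\|<\delta$. Let $R$ be the block-diagonal operator on $\mathcal H$ whose blocks are the real parts of $K(w(s))$, or the one whose blocks are the imaginary parts. It is bounded and self-adjoint.

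By Lemmas 1 and 3, applied to $\mathcal M$ and to $\mathcal M^+$, the operator $R$ leaves both subspaces invariant. Being self-adjoint, it also leaves $\mathcal U=\mathcal M^+\cap\mathcal M^\perp$ invariant.

As $\mathcal U$ is finite-dimensional, $R\,\mathcal U$ is spanned by eigenvectors with non-zero eigenvalues. The blocks of $R$ tend to zero as $\|s\|\to\infty$, because $w(s)\to0$. Every such eigenvector is therefore finitely supported.

The finitely supported members of $\mathcal U$ form a finite-dimensional space. So they all vanish outside one finite set $S$ of sites, which does not depend on $w$. We conclude that

$$K(w(s))\,\theta(s)=0\qquad\text{for } s\notin S,\ \theta\in\mathcal U,\ w\in\mathcal M,\ \|w\|<\delta. \tag{A.6}$$

Let $V_s=\{\theta(s):\theta\in\mathcal U\}\subset\mathbb R^r$, which is the row space of $\Theta_{-s}$. Let $V_{>s}$ be the span of the $V_t$ with $t>s$. For $h>0$ and $\theta\in\mathcal U$, the translate $\theta(\cdot+h)$ belongs to $\mathcal U_{-h}\subset\mathcal M$. Hence every $b\in V_{>s}$ equals $w(s)$ for some $w\in\mathcal M$.

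There are at most $r$ sites with $V_s\not\subset V_{>s}$, since vectors chosen from $V_s\setminus V_{>s}$ at distinct sites are linearly independent. Let $s$ be any other site outside $S$, and let $b\in V_s$. Choose $w\in\mathcal M$ with $w(s)=b$, and apply (A.6) to $xw$. This gives $K(xb)b=0$ for small $x$, and so

$$\frac{\mathrm d^2}{\mathrm dx^2}\psi(xb)=-|b|^2 .$$

Thus $b^\top\varepsilon(0)$ is Gaussian for every $b\in V_s$, which means that $\Theta_{-s}\varepsilon(0)$ is Gaussian. □

We next prove Corollary 2. In (i), $\Theta_j=0$ for $j<0$ and $\Theta_0=\Psi_0$. So the covariance matrix of $u(0)$ has rank at least $r$, and (C3) holds by Lemma 3. It also holds in (ii).

If the best predictor is linear, Theorem 2 shows in either case that only finitely many $\Theta_j$ are non-zero. Let $j$ and $m$ be the smallest and the largest such lags. If $m>j$, then

$$0=\operatorname{cov}\{u(m-j),u(0)\}=\Theta_m\Theta_j^\top .$$

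This is impossible, since in both cases $\Theta_j$ has rank $r$. So (2.2) has a single term. Conversely, if it has a single term, then $u(0)$ is independent of $\mathcal F(\mathcal M)$ by Lemma 3. □

### A.4. Proofs of Theorem 3 and Corollary 3

**Lemma 4.** *Let* (C1) *hold. Let $\mathcal L$ be a closed subspace such that $\mathrm E\{\varepsilon[\theta]\mid\mathcal F(\mathcal L)\}=0$ for all $\theta\perp\mathcal L$. Then $\mathcal L$ is the closed span of aggregates with disjoint supports and of sequences supported on the Gaussian shocks. Each of these aggregates satisfies* (3.2)*, and its non-zero entries belonging to the same shock have equal moduli.*

**Proof.** Let $P$ be the orthogonal projection on $\mathcal L$, and put $f_\alpha=Pe_\alpha$. By (C1), $K(x)$ is diagonal, with entries $k_a(x_a)$ where $k_a=\psi_a''+1$. If $a\notin A$, then $k_a=0$. If $a\in A$, then $k_a$ does not vanish identically on any neighbourhood of $0$.

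Let $w\in\mathcal L$ be small. By (A.2), the real and imaginary parts of the diagonal operator with entries $k_a(w_{(s,a)})$ leave $\mathcal L$ invariant. They are self-adjoint, so they commute with $P$. For $\alpha=(s,a)$ and $\beta=(t,b)$, this says that

$$\langle f_\alpha,f_\beta\rangle\,\bigl\{k_a(\langle w,f_\alpha\rangle)-k_b(\langle w,f_\beta\rangle)\bigr\}=0. \tag{A.7}$$

Let $a\in A$ and $\langle f_\alpha,f_\beta\rangle\ne0$. If $b\notin A$, then (A.7) forces $k_a=0$ near $0$, which is impossible. The same contradiction arises if $f_\beta$ is not parallel to $f_\alpha$, because we can then take $w$ orthogonal to $f_\beta$ but not to $f_\alpha$. So $b\in A$ and $f_\beta$ is parallel to $f_\alpha$.

The entry of $f_\alpha$ at $\beta$ is $\langle f_\alpha,f_\beta\rangle$. It follows that the non-zero vectors $f_\alpha$ with $a\in A$ are supported on $\mathbb Z^d\times A$, and that any two of them are parallel or have disjoint supports. It also follows that the $f_\beta$ with $b\notin A$ are supported on the Gaussian shocks. Together these vectors have closed span $\mathcal L$.

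Let $c$ be one of the non-zero $f_\alpha$ with $a\in A$, normalized to unit length. Taking $w=xc$ in (A.7) gives, for small $x$,

$$k_a(c_\alpha x)=k_b(c_\beta x)\qquad\text{for }\alpha=(s,a),\ \beta=(t,b)\in\operatorname{supp}c .$$

Integrating twice gives (3.2).

Suppose that $a=b$ and that $\rho=c_\beta/c_\alpha$ has modulus less than $1$. Then $k_a(y)=k_a(\rho^ny)\to0$ for all small $y$, a contradiction. So entries belonging to the same shock have equal moduli. As $c$ is square summable, its support is finite.

Finally, $e_\alpha-f_\alpha\perp\mathcal L$, and $f_\alpha=c_\alpha c$ for $\alpha\in\operatorname{supp}c$. Hence $\mathrm E\{\varepsilon_\alpha\mid\mathcal F(\mathcal L)\}=c_\alpha\varepsilon[c]$. Conditioning further on $\varepsilon[c]$ gives (3.1). □

Suppose now that the best predictor is linear. Lemmas 3 and 4 give the structure of $\mathcal M$ stated in Theorem 3, together with (3.2).

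Suppose that one of the aggregates, $c$, contains $(s,a)$ and $(s+h,a)$ in its support, with $h>0$. The translate $c'=c(\cdot+h)$ lies in $\mathcal M$ and is non-zero at $(s,a)$. Every element of $\mathcal M$ restricts to a multiple of $c$ on $\operatorname{supp}c$, so $\operatorname{supp}c\subset\operatorname{supp}c'$. A non-empty finite set cannot be contained in a non-trivial translate of itself. Hence each shock occurs in $c$ at most once.

Conversely, suppose that $\mathcal M$ has the stated structure. Then $\mathcal F(\mathcal M)$ is generated by the variables $\varepsilon[c]$ and by a linear space of Gaussian variables, and these depend on disjoint sets of shocks. By (C1), the conditional expectation $\mathrm E\{\varepsilon_\alpha\mid\mathcal F(\mathcal M)\}$ equals

- $c_\alpha\varepsilon[c]$, if $\alpha$ lies in the support of one of the aggregates $c$;
- $0$, if $\alpha\in\mathbb Z^d\times A$ lies in none of these supports;
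- a linear Gaussian regression, if $\varepsilon_\alpha$ is Gaussian.

In each case it is $\varepsilon[w]$ for some $w\in\mathcal M$. By linearity and continuity, the same is true with any component of $X(0)$ in place of $\varepsilon_\alpha$. This is (2.3). □

It remains to prove Corollary 3, in which sufficiency is clear. Let $v$ be the coefficient sequence of $X(0)$, and let $\mathcal L$ be the closed span of its non-trivial translates. Let $\theta\ne0$ be the component of $v$ orthogonal to $\mathcal L$. Comparing Fourier coefficients gives

$$\hat\theta\,\overline{\hat v}=\|\theta\|^2\qquad\text{almost everywhere}. \tag{A.8}$$

Thus $\hat v\neq0$ almost everywhere. The translates of $v$ therefore span $\mathcal H$, and $\mathcal L^\perp$ is spanned by $\theta$.

If the conditional mean is linear, Lemma 4 applies to $\mathcal L$. Since $\mathcal L$ has codimension one, $\theta$ is supported either on one site, or on two sites with entries of equal modulus. In the second case, (A.8) makes $|\hat v(\lambda)|$ proportional to $|1\pm e^{\mathrm ih\cdot\lambda}|^{-1}$ for some $h\neq0$. This function is not square integrable. So $\theta$ is supported on one site, and by (A.8) so is $v$. □
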